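\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remar}[prop]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathbf H}
\newcommand{\XX}{\mathfrak X}
\newcommand{\gal}{\mathcal G_F}
\newcommand{\bb}{\mathfrak b}
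\newcommand{\uu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\PP}{\mathsf P}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{On $2$-adic principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a finite extension of $\QQ_2$. We compute the Yoneda algebra of the mod $2$ principal series representations of $\GL_n(F)$. We show that it is isomorphic to the Yoneda algebra of the Eisenstein sheaves on the stack of $n$-dimensional Galois representations of $F$, as the categorical $p$-adic Langlands programme predicts. There is no restriction on $n$, on $F$ or on the inducing characters.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an extension of $\QQ_2$ of finite degree $d$, let $\gal$ be its absolute Galois group, and let $k$ be a finite field of characteristic $2$. Let $G=\GL_n(F)$, and let $B$ and $T$ be the subgroups of upper triangular and of diagonal matrices. We fix an $S_n$-orbit $\Xi$ of smooth characters $\chi=(\chi_1,\dots,\chi_n):T\rightarrow k^\times$, and we put $\pi_\chi:=\Ind_B^G\chi$. The $\chi_i$ need not be distinct.

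Local class field theory turns the $\chi_i$ into characters of $\gal$. Let $\XX$ be the stack over $k$ of representations of $\gal$ with residual semi-simplification $\chi_1\oplus\dots\oplus\chi_n$. For $\chi\in\Xi$, the successive extensions of $\chi_1,\dots,\chi_n$, in this order, form a derived stack which is proper over $\XX$. The direct image of a suitable line bundle on it is a coherent complex $\EE_\chi$ on $\XX$, the Eisenstein sheaf, see \S\ref{eisenstein}. Our main result, Theorem \ref{main}, is an isomorphism of graded algebras
\begin{equation}\label{intro}
\Ext^*_G\Bigl(\bigoplus_{\chi\in\Xi}\pi_\chi,\bigoplus_{\chi\in\Xi}\pi_\chi\Bigr)\cong
\Ext^*_{\XX}\Bigl(\bigoplus_{\chi\in\Xi}\EE_\chi,\bigoplus_{\chi\in\Xi}\EE_\chi\Bigr),
\end{equation}
which extends the one given by class field theory for $T$. We also determine this algebra. It is generated by one copy of $H^*(T,k)$ for each $\chi$ and by $n-1$ explicit classes of degree $d$, and it resembles a quiver Hecke algebra.

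The starting point is the paper \cite{pas} of Pa\v{s}k\={u}nas, which treats $F=\QQ_2$, $n=2$ and $\chi_1\neq\chi_2$. He computes the versal deformation ring of $\chi_1\oplus\chi_2$, and an endomorphism ring of Galois representations, which describes the block of $\pi_\chi$ by \cite{pas2}. Emerton, Gee and Hellmann have since conjectured that for all $p$-adic fields and all $n$ a derived category of smooth representations embeds into the derived category of coherent sheaves on a stack of Langlands parameters, \cite[Conj.~6.1.14]{egh}. One expects parabolic induction to correspond to the formation of Eisenstein sheaves, as it does for complex coefficients, \cite{hellmann}, \cite{bchn}. This leads to \eqref{intro}.

For $\GL_2(\QQ_p)$ and $p\ge5$, embeddings have been constructed by Johansson, Newton and Wang-Erickson \cite{jnwe} and by Dotto, Emerton and Gee \cite{deg}; see Dowd \cite{dowd} for $p=3$. They rely on the description of the blocks by means of Colmez's functor, which is special to $\GL_2(\QQ_p)$. For other groups, Hauseux \cite{hauseux} has studied $\Ext^1_G$ between principal series. Heyer \cite{heyer} has computed the groups $\Ext^i_G(\pi_\chi,\pi_{\chi'})$ for all $i$ when the $\chi_i$ are distinct. These works do not give the multiplicative structure, or a comparison with the Galois side.

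Our argument exploits the torsion element $-1\in F^\times$. Because of it, $H^*(T,k)$ contains a polynomial ring in $n$ variables, and we may invert the discriminant. In \S\ref{algebra} we use this to recognize an algebra from an upper bound on its Poincar\'e series and from relations which only involve $\GL_2$. In \S\ref{principal} we check these conditions for $G$. The bound comes from Heyer's geometric lemma. The relations come from localization at the $T$-fixed points of the flag variety, an idea that we take from Smith theory, see \cite{quillen}, \cite{tv}. In \S\ref{eisenstein} and \S\ref{clifford} we check the same conditions for $\XX$, using matrix factorizations of the Demu\v{s}kin relation. On both sides the main difficulty is the case $\chi_1=\chi_2$, where we have to show that an intertwining operator has a pole.

We do not prove the conjecture of \cite{egh}, even for the triangulated category generated by principal series. That would require matching the $A_\infty$-structures on the two sides of \eqref{intro}. We also prove nothing about supersingular representations or about odd primes.

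\section{Notation}

Cohomology and $\Ext$-groups of $2$-adic groups are computed in the category of smooth $k$-representations. We write $C_c(X)$ for the locally constant $k$-valued functions on $X$ with compact support, and $C(X)$ if $X$ is compact. If $M$ is a graded vector space, then $\PP(M):=\sum_i\dim M^i\,t^i$. We compare such series coefficient by coefficient.

Let $\OO$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, and let $\mu$ be the group of roots of unity of $2$-power order in $F$. Then $F^\times=\varpi^\ZZ\times\OO^\times$, and we fix a decomposition of $\OO^\times$ as the product of $\mu$, $\ZZ_2^d$ and a group of odd order. Thus
$$A:=H^*(F^\times,k)=H^*(\mu,k)\otimes{\textstyle\bigwedge}(x_2,\dots,x_{d+2}),$$
with the $x_a$ of degree $1$. The ring $H^*(\mu,k)$ is generated by a class $x_1$ of degree $1$ and a polynomial generator $u$ of degree $2$. We take all these classes to be defined over $\FF_2$. If $|\mu|=2$ then $x_1^2=u$, and we let $\vartheta:=x_1^d$. Otherwise $x_1^2=0$ and $d$ is even, and we let $\vartheta:=u^{d/2}$. We also let
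$$D:=u^{-1}x_1x_2\cdots x_{d+2}\in A[u^{-1}].$$
Both $\vartheta$ and $D$ have degree $d$. We have $\vartheta^2=u^d$ and $D^2=0$, and $D$ spans the socle of the $A$-module $A[u^{-1}]/A$.

Let $H:=H^*(T,k)=A^{\otimes n}$. This ring is commutative, and
$$\PP(H)=(1+t)^{n(d+2)}(1-t^2)^{-n}.$$
Let $u_i$ be the copy of $u$ in the $i$-th factor. For $a\in A[u^{-1}]$ and $i\neq j$, let $a_{ij}$ be the pull-back of $a$ along the root $(t_1,\dots,t_n)\mapsto t_it_j^{-1}$. Since $u$ is the class of an abelian extension, $u_{ij}=u_i+u_j$. The same formula holds for the $x_a$, so that $a_{ij}=a_{ji}$ for all $a$. The product $\Delta:=\prod_{i<j}u_{ij}$ is symmetric and is not a zero divisor in $H$. Finally, let
$$\HH:=\bigoplus_{\chi\in\Xi}H1_\chi,$$
where the $1_\chi$ are orthogonal idempotents. The group $S_n$ acts on $\HH$ through its actions on $H$ and on $\Xi$. We denote its simple reflections by $s_i$ and its length function by $\ell$. If $n=2$ we write $s$ for $s_1$.

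\section{A quiver Hecke algebra}\label{algebra}

For $1\le i<n$ we define elements of the skew group ring $\HH[\Delta^{-1}]\rtimes S_n$ by
$$D_i:=D_{i,i+1}\sum_{\chi:\,\chi_i=\chi_{i+1}}1_\chi,\qquad \psi_i:=\vartheta_{i,i+1}s_i+D_i.$$
Let $\RR$ be the subalgebra generated by $\HH$ and the $\psi_i$. The first term of $\psi_i$ is as in the quiver Hecke algebras of \cite{kl}, \cite{rouquier}. The second is analogous to the term involving the class of the diagonal in \cite{mm}. The elements $\Phi_i=\psi_i$ satisfy
\begin{equation}\label{relations}
\Phi_ih=s_i(h)\Phi_i+D_i\cdot(h+s_i(h))\quad\text{for all }h\in\HH,\qquad \Phi_i^2=u_{i,i+1}^d.
\end{equation}
Here $D_i\cdot(h+s_i(h))$ lies in $\HH$, because $D$ lies in the socle of $A[u^{-1}]/A$.

Let $E$ be a graded $k$-algebra with a homomorphism of graded algebras $\HH\rightarrow E$. We say that $E$ is \emph{bounded} if
$$\PP(E)\le\PP(\HH)\sum_{w\in S_n}t^{d\ell(w)}.$$

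\begin{prop}\label{recognize}
Assume that $E$ is bounded, that $\HH\rightarrow E$ is injective, and that there are $\Phi_1,\dots,\Phi_{n-1}\in E^d$ satisfying \eqref{relations}. Then the identity of $\HH$ extends to an isomorphism of graded algebras $E\cong\RR$. Moreover, choose a reduced word for each $w\in S_n$, and let $\Phi_w$ be the corresponding product of the $\Phi_i$. Then the $\Phi_w$ form a basis of $E$ as a left $\HH$-module.
\end{prop}
\begin{proof}
Let $E'\subset E$ be the subalgebra generated by $\HH$ and the $\Phi_i$. By \eqref{relations}, $\Delta$ is central in $E'$. The localization $E'[\Delta^{-1}]$ contains $\HH[\Delta^{-1}]$. Let
$$\sigma_i:=\vartheta_{i,i+1}^{-1}(\Phi_i+D_i).$$
Since $s_i$ fixes $D_i$ and $\vartheta_{i,i+1}$, and $D_i^2=0$, the relations \eqref{relations} give $\sigma_ih=s_i(h)\sigma_i$ and $\sigma_i^2=1$.

Let $E_w$ be the set of $x\in E'[\Delta^{-1}]$ such that $xh=w(h)x$ for all $h\in\HH$. If $v\neq w$, then $w(u_j)+v(u_j)$ is a unit for some $j$. The operator $x\mapsto xu_j+v(u_j)x$ then kills $E_v$ and is bijective on $E_w$. Hence the sum of the $E_w$ is direct. Let $\sigma_w\in E_w$ be the product of the $\sigma_i$ along the word chosen for $w$. Then
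\begin{equation}\label{triangular}
\Phi_w\in\vartheta_w\sigma_w+\sum_{\ell(v)<\ell(w)}E_v,
\end{equation}
where $\vartheta_w$ is the product of the $\vartheta_{ij}$ over the inversions of $w^{-1}$. Since $\vartheta_w\sigma_w$ is a unit, the $\Phi_w$ are linearly independent over $\HH$ in $E'[\Delta^{-1}]$. As $E$ is bounded, they form a basis of $E$. Thus $E=E'$, this algebra embeds into $E[\Delta^{-1}]$, and $E_w=\HH[\Delta^{-1}]\sigma_w$.

Let $\Phi'_w$ and $\sigma'_w$ be defined by another reduced word, and write $\Phi'_w=\sum_vh_v\Phi_v$ with $h_v\in\HH$. It follows from \eqref{triangular} that $\sigma'_w=h_w\sigma_w$. So $h_w$ is a unit of degree $0$, that is, an element of $(k^\times)^\Xi$. Hence the $\sigma_i$ and $(k^\times)^\Xi$ generate an extension of $S_n$ by $(k^\times)^\Xi$.

By Shapiro's lemma, the class of this extension lies in $H^2(W_\chi,k^\times)$, where $W_\chi$ is the stabilizer of some $\chi\in\Xi$. This group vanishes: $k^\times$ has odd order, while the first and second integral homology groups of a product of symmetric groups are $2$-groups. So there are $c_i\in(k^\times)^\Xi$ such that the $c_i\sigma_i$ satisfy the Coxeter relations. Sending $c_i\sigma_i$ to $s_i$ identifies $E[\Delta^{-1}]$ with $\HH[\Delta^{-1}]\rtimes S_n$.

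We have $c_is_i(c_i)=1$. If $s_i\chi=\chi$, then the $\chi$-component of $c_i$ has square $1$, and so it is equal to $1$. Hence $c_iD_i=D_i$, and $c_i\Phi_i$ is identified with $\psi_i$.
\end{proof}

\begin{lem}\label{rank_one}
Let $n=2$ and let $E$ be bounded. Let $\rho:E\rightarrow\HH[\Delta^{-1}]\rtimes S_2$ be a homomorphism of graded algebras extending the identity of $\HH$. Suppose that $\Phi\in E^d$ satisfies
$$\rho(\Phi)=es+f,\qquad e,f\in\HH[\Delta^{-1}],\qquad e\cdot s(e)=\Delta^d.$$
If $\chi_1\neq\chi_2$, assume that $f=0$. If $\chi_1=\chi_2$, assume that $f$ is defined over $\FF_2$ and that $f\notin H$. Then some element of $\Phi+\HH^d$ satisfies \eqref{relations}.
\end{lem}
\begin{proof}
The elements $1$ and $\rho(\Phi)$ are linearly independent over $\HH$. Hence $E=\HH\oplus\HH\Phi$, the map $\rho$ is injective, and $\rho(E)\cap\HH[\Delta^{-1}]=\HH$. The element $es+D_1$ satisfies \eqref{relations}, so it is enough to show that $f\in D_1+\HH$.

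We may assume that $\chi_1=\chi_2$. Then $f\cdot(h+s(h))=\rho(\Phi h+s(h)\Phi)$ lies in $H$ for all $h\in H$. Write $H=A\otimes A_{12}$, where $A$ is the first factor and $A_{12}=\{a_{12}:a\in A\}$. The generators of $A_{12}$ are of the form $h+s(h)$, so they kill the class of $f$ in $H[\Delta^{-1}]/H$. Therefore $f\in aD_{12}+H$ for some $a\in A$. The element $a$ has degree $0$, is non-zero and is defined over $\FF_2$. Thus $a=1$.
\end{proof}

\section{Principal series}\label{principal}

Let $E^{\aut}$ be the left hand side of \eqref{intro}. Parabolic induction gives a homomorphism $\HH=\bigoplus_\chi\Ext^*_T(\chi,\chi)\rightarrow E^{\aut}$.

We use the following result of Heyer, which underlies his geometric lemma, see \cite[\S2 and Thm.~A]{heyer}. If $w\in S_n$, $\xi$ is a smooth character of $T$ and $M$ is a smooth representation of $T$, then there are isomorphisms, natural in $M$,
\begin{equation}\label{heyer}
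\Ext^i_B(\cInd_{B\cap w^{-1}Bw}^B\xi,M)\cong\Ext_T^{i-d\ell(w)}(\xi,M).
\end{equation}
In general there is a twist by a character with values in $\FF_p^\times$, which is trivial here. In the same way, for the group $F^\times\ltimes F$ of affine maps of $F$ and a smooth representation $M$ of $F^\times$, we have
\begin{equation}\label{affine}
\Ext^i_{F^\times\ltimes F}(C_c(F),M)\cong H^{i-d}(F^\times,M).
\end{equation}
Frobenius reciprocity, the Bruhat filtration of $\pi_\chi$ and \eqref{heyer} show that $E^{\aut}$ is bounded.

\begin{lem}\label{smith}
The identity of $\HH$ extends to a homomorphism of graded algebras $\rho:E^{\aut}\rightarrow\HH[\Delta^{-1}]\rtimes S_n$. In particular, $\HH\rightarrow E^{\aut}$ is injective.
\end{lem}
\begin{proof}
Let $\mathrm{ev}_w:\pi_\chi\rightarrow w\chi$ be the $T$-equivariant map $f\mapsto f(w^{-1})$. We claim that a power of $\Delta$ acts by zero on the kernel of $\bigoplus_w\mathrm{ev}_w$, in the derived category of $T$.

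Each Bruhat cell is $T$-equivariantly a product of root groups, and we stratify it according to which coordinates vanish. The kernel has a finite filtration, whose graded pieces $M$ consist of the compactly supported sections over the strata other than the fixed points. On such a stratum some coordinate does not vanish. This makes $M$ into an equivariant module over $C(F^\times/\varpi^\ZZ)$, on which $T$ acts through a root $t_it_j^{-1}$. So $M$ is a direct summand of $M\otimes C(F^\times/\varpi^\ZZ)$. The class $u$ is inflated from the compact group $F^\times/\varpi^\ZZ$, whose regular representation is injective. Hence $u_{ij}$ acts by zero on $M$, which proves the claim.

Let $\xi\in\Ext^*_G(\pi_\chi,\pi_{\chi'})$. By the claim, there is a unique expression
$$\mathrm{ev}_1\circ\xi=\sum_{w:\,w\chi=\chi'}a_w\,\mathrm{ev}_w\quad\text{in }\Ext^*_T(\pi_\chi,\chi')[\Delta^{-1}],\qquad a_w\in H[\Delta^{-1}].$$
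We let $\rho(\xi):=\sum_wa_ww1_\chi$. Conjugating by $v\in S_n$ gives $\mathrm{ev}_v\circ\xi=\sum_wv(a_w)\mathrm{ev}_{vw}$, and so $\rho$ is multiplicative.
\end{proof}

By \eqref{affine}, the space $\Ext^d_{F^\times\ltimes F}(C_c(F),k)$ is $1$-dimensional. Let $\nu$ be its generator defined over $\FF_2$. It plays the role of the Haar measure. Let $\delta:C_c(F)\rightarrow k$ be evaluation at $0$. As in the proof above, $u$ acts by zero on the kernel of $\delta$. Hence there is a unique $e\in A[u^{-1}]$ of degree $d$ such that
$$\nu=e\,\delta\quad\text{in }\Ext^*_{F^\times}(C_c(F),k)[u^{-1}].$$

\begin{lem}\label{haar}
Let $T_0:=1+8\OO\subset F^\times$, let $U_0:=8\OO\subset F$, and let $X:=1+8\OO\subset F$. The images of $\nu$ in $\Ext^d_{T_0}(C(X),k)$ and in $\Ext^d_{U_0}(C(X),k)$ are non-zero.
\end{lem}
\begin{proof}
Applying \eqref{affine} to $k\hookrightarrow\Ind_{T_0}^{F^\times}k$ shows that the restriction of $\nu$ to $T_0\ltimes F$ is non-zero. As a representation of this group, $C_c(F)$ is compactly induced from the representation $C(X)$ of the open subgroup $B_0:=T_0\ltimes U_0$. So $\nu$ gives a non-zero class in
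$$\Ext^d_{B_0}(C(X),k)=H^d(B_0,k[[B_0/S_0]]),$$
where $S_0\cong\ZZ_2^d$ is the stabilizer of $1\in X$.

The group $B_0$ is equi-$2$-valued. By \cite[V.2.2.6.3, V.2.5.8]{lazard}, it satisfies Poincar\'e duality in dimension $2d$, and its cohomology is the exterior algebra on $\Hom(B_0,k)$. Duality and Shapiro's lemma identify the group above with $H_d(S_0,k)=k$. Hence the restriction of $\nu$ to the constant functions is the class in $H^d(B_0,k)$ dual to the fundamental class of $S_0$. It spans the top exterior power of $\{x\in\Hom(B_0,k):x|_{S_0}=0\}$.

In the Frattini quotient $(8\OO/16\OO)^2$ of $B_0$, the image of $S_0$ is the diagonal, and the images of $T_0$ and $U_0$ are the two factors. Hence this class has non-zero restriction to both $T_0$ and $U_0$.
\end{proof}

\begin{prop}\label{euler}
We have $e^2=u^d$ and $e\notin A$.
\end{prop}
\begin{proof}
The space $\Ext^d_{\{\pm1\}\ltimes U_0}(C(U_0),k)$ is $1$-dimensional, since $H^*(U_0,k[[U_0]])$ is $k$ placed in degree $d$. By Lemma \ref{haar} and translation, it is spanned by the restriction of $\nu$. Consider the exact sequence
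$$0\rightarrow k\rightarrow C(\ZZ_2)\xrightarrow{f(x)\mapsto f(x+1)+f(x)}C(\ZZ_2)\rightarrow0.$$
It is $\{\pm1\}\ltimes\ZZ_2$-equivariant, if $-1$ acts through $x\mapsto1-x$ on the middle term and through $x\mapsto-x$ on the last. The middle term is free over $k[\{\pm1\}]$. So the boundary map $C(\ZZ_2)\rightarrow k[1]$ becomes an isomorphism after restricting to $\{\pm1\}$ and inverting $u$. The same is true of its $d$-th tensor power, which is therefore non-zero, and so equal to the restriction of $\nu$. Thus $e$ has non-zero restriction to $\{\pm1\}$. The kernel of this restriction is generated by those $x_a$ which have square zero. Hence $e\equiv\vartheta$ modulo these classes, and $e^2=u^d$.

We claim that $u$ acts injectively on $\Ext^*_{F^\times}(C_c(F),k)$. If $e$ were in $A$, the claim would give $\nu=e\delta$ before inverting $u$. Then the image of $\nu$ in $\Ext^d_{T_0}(C(X),k)$ would vanish, contradicting Lemma \ref{haar}.

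It remains to prove the claim. The operator $\varpi-1$ is injective on $C_c(F)$. Its cokernel is $k\oplus C(\OO^\times)/k$, where the first summand is spanned by the characteristic function of $\OO$. Hence
$$\Ext^*_{F^\times}(C_c(F),k)\cong H^*(\OO^\times,k)\oplus H^*(\mu\times\ZZ_2^d,I),$$
where $I$ is the augmentation ideal of $k[[\mu\times\ZZ_2^d]]$. We apply $R\Gamma(\ZZ_2^d,-)$ to the augmentation. In the derived category of $k[\mu]$ we get a map from $k[\mu][-d]$ to a sum of shifts of $k$, which is surjective on $H^d$. Since $k[\mu]$ is projective, $R\Gamma(\ZZ_2^d,I)$ is the sum of $I_\mu[-d]$ and of shifts of $k$, where $I_\mu$ is the augmentation ideal of $k[\mu]$. Finally, $u$ acts injectively on $H^*(\mu,M)$ whenever the norm element of $\mu$ kills $M$. This holds for $M=k$ and for $M=I_\mu$.
\end{proof}

\begin{prop}\label{aut}
There are elements $\Phi_1,\dots,\Phi_{n-1}\in E^{\aut}$ of degree $d$ satisfying \eqref{relations}.
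\end{prop}
\begin{proof}
We first assume that $n=2$. The kernel of $\mathrm{ev}_1:\pi_\chi\rightarrow\chi$ is isomorphic to $C_c(F)\otimes s\chi$ as a representation of $B$, and $\mathrm{ev}_s$ restricts to $\delta$ on it. We extend $\nu$ to a class in
$$\Ext^d_B(\pi_\chi,s\chi)=\Ext^d_G(\pi_\chi,\pi_{s\chi}).$$
If $\chi_1\neq\chi_2$, the extension exists and is unique, since $\Ext^*_B(\chi,s\chi)=0$ by \eqref{heyer}. The sum $\Phi$ of these classes over $\chi\in\Xi$ satisfies $\rho(\Phi)=e_{12}s$. If $\chi_1=\chi_2$, we compose $\nu$ with the $B$-equivariant projection $f\mapsto f+f(1)\cdot\chi_1\circ\det$ onto the kernel of $\mathrm{ev}_1$. The resulting class satisfies $\rho(\Phi)=e_{12}s+e_{12}$. Since $s(e_{12})=e_{12}$, Proposition \ref{euler} allows us to apply Lemma \ref{rank_one} in both cases.

For general $n$, let $P_i$ be the standard parabolic subgroup attached to $s_i$. We let $\Phi_i$ be the sum of the images of the classes for $\GL_2(F)$ under the exact functors
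$$\pi\mapsto\Ind_{P_i}^G(\chi_1\boxtimes\dots\boxtimes\chi_{i-1}\boxtimes\pi\boxtimes\chi_{i+2}\boxtimes\dots\boxtimes\chi_n).$$
It commutes with the remaining $n-2$ factors of $H$. So \eqref{relations} follows from the case $n=2$ by transitivity of induction.
\end{proof}

\section{Eisenstein sheaves}\label{eisenstein}

We begin with equations for $\XX$, in the manner of \cite{boeckle}. Let $V:=\chi_1\oplus\dots\oplus\chi_n$, and let $C$ be a finite quotient of $\gal$ of odd order through which $V$ factors. Let $L\subset\GL(V)$ be the centralizer of $C$, and let $\hat T\subset L$ be the diagonal torus. We denote their Lie algebras by $\fl=\End(V)^C$ and $\ft$. For a $C$-stable subspace $\mathfrak a\subset\End(V)$ we put $Y(\mathfrak a):=H^1(\gal,\mathfrak a)$, and we let $Y:=Y(\End V)$. The mod $2$ cyclotomic character is trivial. So, by local duality and the Euler characteristic formula, $\dim Y(\ft)=n(d+2)$. A root of $\GL(V)$ occurs in $Y$ with multiplicity $d+2$ if it is a root of $L$, and with multiplicity $d$ otherwise.

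Let $\Pi$ be the maximal pro-$2$ quotient of the kernel of $\gal\rightarrow C$. It is a Demu\v{s}kin group, \cite[7.5.11]{nsw}, and all representations with residual semi-simplification $V$ factor through $\Pi\rtimes C$. Since $|C|$ is odd and $H^2(\Pi,\FF_2)=\FF_2$, the group $\Pi$ has a $C$-equivariant minimal presentation with a single $C$-invariant relation $r$. We identify the completed group algebra over $\FF_2$ of the free group, $C$-equivariantly, with the completed tensor algebra on $H^1(\Pi,\FF_2)^*$. Then $r-1$ has order $2$, and its quadratic term is dual to the cup product, \cite[3.9.13]{nsw}.

A point of $Y$ is a $C$-equivariant map $H^1(\Pi,\FF_2)^*\rightarrow\End(V)$. Evaluating $r-1$ on it gives an $L$-equivariant power series $\mathbf r$ on $Y$ with values in $\fl$. Let $Q$ be the base change of $k[Y]$ to the completion of $k[Y]^L$ at the origin. This ring is regular. It contains the entries of $\mathbf r$, since modules of covariants are finite over $k[Y]^L$. From now on we write $Y$ also for $\Spec Q$, and similarly for its subspaces. We let
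$$R:=Q/(\mathbf r),\qquad\XX:=[\Spec R/L].$$
The completion of $\XX$ along the null cone is the stack over $k$ of continuous representations with residual semi-simplification $V$, compare \cite{we}. The sheaves $\EE_\chi$ will be supported on the null cone.

The completion of $R$ at the origin is the versal deformation ring of $V$ over $k$. By \cite[Thm.~1.1]{bip}, the framed deformation ring over $k$ has dimension $(d+1)n^2$. So the versal ring has dimension $dn^2+\dim L=\dim Y-\dim\fl$. Every non-empty closed $L$-stable subset of $\Spec Q$ contains the origin. Hence the Koszul algebra $Q\otimes\bigwedge\fl^*$ of $\mathbf r$ is a resolution of $R$.

For $\chi\in\Xi$, let $\Fl_\chi$ be the variety of $C$-stable full flags in $V$ with graded pieces $\chi_1,\dots,\chi_n$. It is isomorphic to the flag variety of $L$, and we denote its dimension by $N$. We name a flag by its stabilizer $\bb\subset\End(V)$, and we write $\uu$ for the nilpotent radical of $\bb$. Let $\XX_B^\chi$ be the quotient of the derived zero locus of $\mathbf r:Y(\bb)\rightarrow\bb^C$ by the stabilizer of $\bb$ in $L$. There are maps
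$$[\Spec\Lambda/\hat T]\overset{q}{\longleftarrow}\XX_B^\chi\overset{p}{\longrightarrow}\XX,\qquad\Lambda:=k[[Y(\ft)]]/(\mathbf r),$$
where $p$ is proper and $q$ has finite Tor-dimension. For a $\Lambda$-module $M$ of finite length we let
$$\mathrm{Eis}_\chi(M):=Rp_*Lq^*(M\otimes\lambda),\qquad\lambda:=(0,d,2d,\dots,(n-1)d),$$
where the weight $\lambda$ is indexed by the steps of the flag. We put $\EE_\chi:=\mathrm{Eis}_\chi(k)$. Explicitly, $\EE_\chi$ is the direct image along $\Fl_\chi$ of the family of complexes
$$\mathcal A_\bb:=k[Y(\uu)]\otimes{\textstyle\bigwedge}(\uu^C)^*\otimes\lambda,$$
whose differential is the Koszul differential of $\mathbf r:Y(\uu)\rightarrow\uu^C$.

Let $E^{\Gal}$ be the right hand side of \eqref{intro}. Class field theory identifies $\Lambda$ with the completed group algebra of the maximal pro-$2$ quotient of $T$. So $\Ext^*_\Lambda(k,k)=H$, and the functors $\mathrm{Eis}_\chi$ give a homomorphism $\HH\rightarrow E^{\Gal}$. The $i$-th equation of $\Lambda$ has the form $g^{|\mu|}-1$, where $g$ maps to a generator of the $i$-th copy of $\mu$. Hence its Eisenbud operator is $u_i$.

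We will compute with matrix factorizations. Let $S:=k[\fl]$, with the linear functions in degree $2$, and let
$$W(y,\varphi):=\tr(\varphi\,\mathbf r(y))\in Q\otimes S.$$
Let $M$ be a dg module over the Koszul algebra of $\mathbf r$, finitely generated over $Q$. We let $\kappa(M):=S\otimes M$, where the action of the trace form in $\fl^*\otimes\fl^*$ is added to the differential. This is a graded factorization of $W$. One has
$$\RHom_R(M,M')\cong\RHom(\kappa M,\kappa M'),$$
computed in the derived category of factorizations, and $S$ acts by the Eisenbud operators; see \cite[\S3]{ab} and \cite[\S7]{bs}. The construction is equivariant and commutes with direct image along $\Fl_\chi$. A graded module killed by $W$ is a factorization with zero differential. This extends to an exact functor on the bounded derived category of the hypersurface $W=0$.

The orthogonal complement of $\uu^C$ in $\fl$ is $\bb^C$. Projecting to the top exterior power therefore gives
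\begin{equation}\label{kappa}
\kappa(\mathcal A_\bb)\cong\OO_{Z(\bb)}\otimes\lambda\otimes\det(\uu^C)^*[N],\qquad Z(\bb):=Y(\uu)\times\bb^C.
\end{equation}
More generally, and up to the same twist, $\kappa(Lq^*M)$ is the pull-back of the factorization attached to $M$ along $Y(\bb)\times\bb^C\rightarrow Y(\ft)\times\ft$, naturally in $M$.

By Grothendieck duality on $\Fl_\chi$, there is an $L$-equivariant complex $\mathcal H$ on $\Fl_\chi\times\Fl_{\chi'}$ whose equivariant cohomology is $\Ext^*_\XX(\EE_\chi,\EE_{\chi'})$. Its derived fibre at $(\bb,\bb')$ is
$$\RHom_R(\mathcal A_\bb,\mathcal A_{\bb'})\otimes\det(\fl/\bb^C)^*[N].$$
The relative position of two flags identifies the $L$-orbits on $\Fl_\chi\times\Fl_{\chi'}$ with the $w\in S_n$ such that $w\chi=\chi'$.

\begin{prop}\label{bound}
The equivariant local cohomology of $\mathcal H$ along the orbit of $w$ has Poincar\'e series at most $t^{d\ell(w)}\PP(H)$. In particular, $E^{\Gal}$ is bounded.
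\end{prop}
\begin{proof}
We choose a point $(\bb,\bb')$ of the orbit which is fixed by $\hat T$. Let $\Sigma$ be the set of roots occurring in both $\uu$ and $\uu'$. Let $I$ be the set of roots occurring in $\uu'$ but not in $\uu$, so that $|I|=\ell(w)$. Let $\Sigma_L\subset\Sigma$ and $I_L\subset I$ consist of the roots of $L$. We write $\langle J\rangle$ for the sum of a set $J$ of roots.

The stabilizer of $(\bb,\bb')$ is $\hat T\ltimes U$, where $U$ is unipotent with roots $\Sigma_L$. The normal space $\mathcal N$ of the orbit has weights $-\Sigma_L$. The local cohomology has an exhaustive increasing filtration, whose graded pieces are the cohomology of $\hat T\ltimes U$ with coefficients in
$$\mathcal H_{(\bb,\bb')}\otimes\Sym^m\mathcal N\otimes\det\mathcal N[-|\Sigma_L|],\qquad m\ge0.$$

Let $Z:=Z(\bb)$ and $Z':=Z(\bb')$. We compute $\RHom(\OO_Z,\OO_{Z'})$ by a Koszul factorization resolving $\OO_Z$. The result is finite dimensional in each weight and degree. Its differential is the sum of the Koszul differential, which raises the exterior degree, and a term which lowers it. So its cohomology is a subquotient of the ordinary Koszul cohomology
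$$k[Z\cap Z']\otimes{\textstyle\bigwedge}\bigl((Y\oplus\fl)/(Z+Z')\bigr)\otimes\det\bigl(Z'/(Z\cap Z')\bigr).$$
In the last two factors, vectors in $Y$ have degree $1$ and vectors in $\fl$ have degree $-1$. Using \eqref{kappa}, we list all the $1$-dimensional factors that occur:
$$\begin{array}{l|c|c}
&\text{weight}&\text{degree}\\\hline
\det(Z'/(Z\cap Z'))&d\langle I\rangle+3\langle I_L\rangle&d|I|+|I_L|\\
\text{the two twists by }\det(\uu^C)^*&-2\langle I_L\rangle&0\\
\text{the two twists by }\lambda&-d\langle I\rangle&0\\
\det(\fl/\bb^C)^*[N]&\langle\Sigma_L\rangle-\langle I_L\rangle&-|\Sigma_L|-|I_L|\\
\det\mathcal N[-|\Sigma_L|]&-\langle\Sigma_L\rangle&|\Sigma_L|
\end{array}$$
Their product has weight $0$ and degree $d\ell(w)$.

The remaining factors are $k[Z\cap Z']$, the exterior algebra, $\Sym\mathcal N$ and the normalized cochains of $U$. Apart from $k[\ft]\otimes\bigwedge Y(\ft)$, they are generated in weights which are non-empty sums of elements of $-\Sigma$. No such sum is zero. So the weight zero part of their product is $k[\ft]\otimes\bigwedge Y(\ft)$, and its Poincar\'e series is $\PP(H)$.
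\end{proof}

\section{Clifford modules}\label{clifford}

We will detect elements of $E^{\Gal}$ by their action on Clifford modules, as in the study of quadrics in \cite{beh}. Let $\Omega$ be a smooth scheme with a map $\varphi:\Omega\rightarrow\fl$. We consider factorizations of $W$ on $Y\times\Omega$, and we let $\OO_0$ be the structure sheaf of $0\times\Omega$. The Koszul factorization shows that $\Cl:=\End^*(\OO_0)$ is the Clifford algebra over $\OO_\Omega$ of the part of $W$ which is quadratic in $y$. For $x\otimes a$ and $x'\otimes a'$ in $Y$, with $x,x'\in H^1(\Pi,k)$ and $a,a'\in\End(V)$, we have
\begin{equation}\label{anticomm}
(x\otimes a)(x'\otimes a')+(x'\otimes a')(x\otimes a)=(x\cup x')\tr(\varphi[a,a']).
\end{equation}
For a factorization $\mathcal F$, let $M(\mathcal F)$ be the right $\Cl$-module $\Hom^*(\OO_0,\mathcal F)$.

Let $\bb$ be a family of flags over $\Omega$ with $\varphi\in\bb$. Let $\OO_\uu$ be the structure sheaf of the subbundle $Y(\uu)$, and let $y_1,\dots,y_m$ be a local basis of this subbundle. Since $W$ vanishes on $Y(\uu)$, the Koszul complex of its zero section defines a Gysin map $g_\uu:\OO_0\rightarrow\OO_\uu[m]$. Already in the derived category of $Y(\uu)$ we have $g_\uu y_j=0$, and the composition of $g_\uu$ with the restriction $\OO_\uu\rightarrow\OO_0$ is $y_1\cdots y_m$.

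The spectral sequence used in Proposition \ref{bound} computes $M(\OO_\uu)$ from $g_\uu\cdot\bigwedge(Y/Y(\uu))$. It degenerates, since $g_\uu$ and the elements of $Y$ are permanent cycles. Hence
\begin{equation}\label{spinor}
M(\OO_\uu)=g_\uu\Cl\cong\Cl/Y(\uu)\Cl.
\end{equation}
If $\bb'$ is a second such family, we let $\gamma:\OO_\uu\rightarrow\OO_{\uu'}[m]$ be the restriction to $\OO_0$ followed by $g_{\uu'}$. Then
\begin{equation}\label{gamma}
\gamma(g_\uu)=g_{\uu'}\,y_1\cdots y_m.
\end{equation}

Let $\ft^\circ\subset\ft$ be the locus where the diagonal entries are distinct. By \eqref{kappa}, the restriction of $\kappa(\EE_\chi)$ to $\Omega=\ft^\circ$ is, up to twists and a common shift, the sum of the $\OO_\uu$ over the $\hat T$-fixed points of $\Fl_\chi$. Each such point orders the coordinates of $\ft$. It thereby identifies $H[\Delta^{-1}]$, which is the endomorphism ring of $\OO_0$ on $Y(\ft)\times\ft^\circ$, with the subalgebra of $\Cl$ generated by $Y(\ft)$.

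\begin{lem}\label{injective}
An element $h\in H$ acts on the summand $M(\OO_\uu)$ by $g_\uu\mapsto g_\uu h$. In particular, $\HH\rightarrow E^{\Gal}$ is injective.
\end{lem}
\begin{proof}
For any factorization on $Y(\ft)\times\ft^\circ$, there is a Gysin map from its direct image under the zero section of $Y(\bb)\rightarrow Y(\ft)$ to a shift of its pull-back. This map is natural, which gives the first assertion. The second follows from \eqref{spinor}, as $Y(\ft)\cap Y(\uu)=0$.
\end{proof}

We now assume that $n=2$, so that $\Delta$ acts as $\tr\varphi$. Let $\bb_+$ and $\bb_-$ be the upper and the lower triangular flag, and let $Y_\pm$, $Z_\pm$ and $\OO_\pm$ be the corresponding objects. If $\chi_1\neq\chi_2$ then $m=d$, and we choose bases of $Y_+$ and $Y_-$ which are dual under the cup product. If $\chi_1=\chi_2$ then $m=d+2$. In this case everything is defined over $\FF_2$, and we use the bases $x_a\otimes E_{12}$ and $x_a\otimes E_{21}$, where the $E_{ij}$ are the elementary matrices. In both cases the cup product pairing between $Y_+$ and $Y_-$ has determinant $1$.

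Over $\ft^\circ$, the algebra $E^{\Gal}$ acts on $M(\OO_+)\oplus M(\OO_-)$. Let $\gamma$ now denote the sum of the two maps \eqref{gamma} between these summands. It follows from \eqref{anticomm} that $\gamma^2=\Delta^m$. We let
$$\tau:=\gamma\quad\text{if }\chi_1\neq\chi_2,\qquad\tau:=\Delta^{-1}\gamma\quad\text{if }\chi_1=\chi_2,$$
so that $\tau^2=\Delta^d$.

The algebra $\Cl$ is the tensor product of $H[\Delta^{-1}]$ with the Clifford algebra of the hyperbolic space $Y_+\oplus Y_-$, which is a matrix algebra. By \eqref{spinor}, the ring of $\Cl$-linear endomorphisms of $M(\OO_+)\oplus M(\OO_-)$ is the ring of $2\times2$ matrices over $H[\Delta^{-1}]$. If $\chi_1\neq\chi_2$, this ring is $\HH[\Delta^{-1}]\rtimes S_2$. If $\chi_1=\chi_2$, then $E^{\Gal}$ acts through the invariants of the permutation matrix in $L=\GL_2$, and these form the ring $H[\Delta^{-1}]\rtimes S_2$. In both cases we obtain a homomorphism
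$$\rho:E^{\Gal}\rightarrow\HH[\Delta^{-1}]\rtimes S_2,$$
normalized so that $\tau$ corresponds to $\vartheta_{12}s$. It extends the identity of $\HH$ by Lemma \ref{injective}.

\begin{lem}\label{exists}
There is $\Phi\in E^{\Gal}$ of degree $d$ such that $\rho(\Phi)=\tau+f$ with $f\in\HH[\Delta^{-1}]$. If $\chi_1\neq\chi_2$ then $f=0$, and otherwise $f$ is defined over $\FF_2$.
\end{lem}
\begin{proof}
If $\chi_1\neq\chi_2$ then $\fl=\ft$, and $\gamma$ is defined over the whole of $\ft$. It has weight zero by the table in the proof of Proposition \ref{bound}, and we take $\Phi=\gamma$.

Assume that $\chi_1=\chi_2$. We work over $\FF_2$. We omit twists and shifts of the grading of $S$ from the notation. Let $\widetilde Z\rightarrow\mathbb P^1$ be the family of the $Z(\bb)$. By \eqref{kappa}, $\kappa(\EE_\chi)$ is the direct image of a line bundle $\mathcal L$ on $\widetilde Z$. Let $j:\OO_{Z_+}[-1]\rightarrow\kappa(\EE_\chi)$ be induced by the boundary map of
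\begin{equation}\label{divisor}
0\rightarrow\mathcal L\rightarrow\mathcal L(Z_+)\rightarrow\OO_{Z_+}\rightarrow0,
\end{equation}
and let $\mathrm{ev}:\kappa(\EE_\chi)\rightarrow\OO_{Z_-}$ be the restriction.

The open orbit in $\mathbb P^1\times\mathbb P^1$ is that of $(\bb_+,\bb_-)$, and its stabilizer is $\hat T$. The restriction map from $E^{\Gal}$ to the equivariant cohomology of $\mathcal H$ on this orbit is $\xi\mapsto\mathrm{ev}\circ\xi\circ j$. It kills $H$, because $H$ commutes with $\mathrm{ev}$ and $\mathrm{ev}\circ j=0$. So the image of the local cohomology along the closed orbit contains $H$. By Proposition \ref{bound} and Lemma \ref{injective}, this local cohomology therefore injects into $E^{\Gal}$. Hence the restriction to the open orbit is surjective.

Consider the composition
$$\eta:\OO_{Z_+}\rightarrow\OO_{0\times\bb_+}\rightarrow\OO_{0\times\bb_-}[1]\rightarrow\OO_{Z_-}[m+1].$$
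The first map is the restriction, the last is the Gysin map, and the middle one is the class of
\begin{equation}\label{union}
0\rightarrow S/(\varphi_{12})\xrightarrow{\varphi_{21}}S/(\varphi_{12}\varphi_{21})\rightarrow S/(\varphi_{21})\rightarrow0.
\end{equation}
The map $\eta$ has the weight and the degree of the first row of the table. So it is a class of degree $d$ on the open orbit, and there is $\Phi\in E^{\Gal}$ of degree $d$ with $\mathrm{ev}\circ\Phi\circ j=\eta$.

We now apply derived restriction $\iota^*$ to $\ft^\circ$. The maps $j$, $\mathrm{ev}$ and $\eta$ all come from the derived category of the hypersurface $W=0$, so we may restrict them there. The direct images of the first two terms of \eqref{divisor} both restrict to $\OO_+\oplus\OO_-$. The map between them is zero on $\OO_+$ and bijective on $\OO_-$. Hence $j$ identifies $H_1(\iota^*\OO_{Z_+})\cong\OO_+$ with the summand $\OO_+$. Similarly, $\mathrm{ev}$ followed by the map to $H_0(\iota^*\OO_{Z_-})=\OO_-$ is the projection onto the summand $\OO_-$. So, up to a unit of $\FF_2[\ft^\circ]$, the component of $\iota^*\Phi$ from $\OO_+$ to $\OO_-$ is
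$$\OO_+[1]\rightarrow\iota^*\OO_{Z_+}\xrightarrow{\iota^*\eta}\iota^*\OO_{Z_-}[m+1]\rightarrow\OO_-[m+1].$$
The first map in \eqref{union} vanishes on $\ft^\circ$. Hence its boundary map $H_1(\iota^*\OO_{0\times\bb_+})\rightarrow H_0(\iota^*\OO_{0\times\bb_-})$ is an isomorphism, and the composition above is a unit multiple of $\gamma$. The units of $\FF_2[\ft^\circ]$ are the powers of $\Delta$. Comparing degrees, we find that the off-diagonal part of $\rho(\Phi)$ is $\Delta^{-1}\gamma=\tau$.
\end{proof}

\begin{lem}\label{pole}
If $\chi_1=\chi_2$, then the element $f$ of Lemma \ref{exists} does not lie in $H$.
\end{lem}
\begin{proof}
Let $\fl^{\mathrm{reg}}$ be the locus of non-scalar matrices. Let $\Omega$ be its double cover parameterizing pairs $(\varphi,\bb)$ with $\varphi\in\bb$. The involution of $\Omega$ provides a second flag $\bb'$. Over $\fl^{\mathrm{reg}}$, the algebra $E^{\Gal}$ acts on the vector bundle $M(\kappa\EE_\chi)$, which is the direct image of $M(\OO_\uu)\otimes\mathcal L$ from $\Omega$. Where $\Delta\neq0$, this action is determined by $\rho$ and $L$-equivariance. If $f$ were in $H$, then $\tau$ would lie in the image of $\rho$. So it is enough to show that the equivariant extension of $\tau$ has a pole along $\Delta=0$.

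We work near $\varphi=E_{12}$. Let the lines $l$ and $l'$ of $\bb$ and $\bb'$ be spanned by $(1,z)$ and $(1,z')$. The natural map $l'\rightarrow V/l$ is multiplication by $\varepsilon:=z+z'$, and we have $\Delta=\varphi_{12}\varepsilon$. The spaces $\uu$ and $\uu'$ are spanned by
$$a=\begin{pmatrix}z&1\\z^2&z\end{pmatrix},\qquad a'=\begin{pmatrix}z'&1\\z'^2&z'\end{pmatrix},$$
and $a=a'+\varepsilon b$ with $b:=1+\varepsilon E_{21}$. By \eqref{kappa}, $\mathcal L=(V/l)^{m}\otimes(\det V)^{-1}$. The Gysin map $g_{\uu'}$ involves a twist by $\det Y(\uu')^*=(V/l')^m\otimes l'^{-m}$. Hence the equivariant extension of $\tau$ is $\Delta^{-1}\varepsilon^{-m}\gamma$. By \eqref{gamma},
$$\Delta\,\tau(g_\uu)=\varepsilon^{-m}g_{\uu'}\prod_{i=1}^m(x_i\otimes a'+\varepsilon\,x_i\otimes b).$$

We expand the product and move the factors $x_i\otimes a'$ to the left. They commute with each other and they kill $g_{\uu'}$. Since $[a',b]$ is $\varepsilon$ times the identity, \eqref{anticomm} shows that the commutator of $x_i\otimes a'$ and $x_j\otimes b$ is $(x_i\cup x_j)\varepsilon\Delta$. So a term with $c$ factors involving $a'$ is divisible by $\varepsilon^{m-c}(\varepsilon\Delta)^c$. Hence
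$$\Delta\,\tau(g_\uu)\equiv g_{\uu'}\prod_{i=1}^m(x_i\otimes1)\pmod\Delta.$$
The $x_i\otimes1$ are linearly independent modulo $Y(\uu')$. So the right hand side is non-zero by \eqref{spinor}, and $\tau$ has a pole.
\end{proof}

We return to general $n$.

\begin{prop}\label{gal}
There are elements $\Phi_1,\dots,\Phi_{n-1}\in E^{\Gal}$ of degree $d$ satisfying \eqref{relations}.
\end{prop}
\begin{proof}
If $n=2$, then Proposition \ref{bound} and Lemmas \ref{exists} and \ref{pole} allow us to apply Lemma \ref{rank_one}, with $e=\vartheta_{12}$.

In general, we replace $\bb$ by the parabolic subalgebra obtained by omitting the $i$-th step of the flag. The construction of $\XX_B^\chi$ then gives a correspondence
$$\XX_M\overset{q_i}{\longleftarrow}\XX_P\overset{p_i}{\longrightarrow}\XX,$$
with $p_i$ proper and $q_i$ of finite Tor-dimension. Here $\XX_M$ is the completed product of the stack for $\chi_i\oplus\chi_{i+1}$ with the stacks for the remaining characters. Inspecting the Koszul algebras shows that $\XX_B^\chi$ is the derived fibre product over $\XX_M$ of $\XX_P$ with the corresponding stack of flags for the Levi factor.

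By base change, $\mathrm{Eis}_\chi$ is therefore the composition of three functors: the Eisenstein functor in the $\GL_2$-factor, a twist by a character of the Levi factor, and $Rp_{i*}Lq_i^*$. The character is $\det^{(i-1)d}$ on the $\GL_2$-factor and agrees with $\lambda$ on the others. The last two functors are the same for $\chi$ and $s_i\chi$. We apply them to the classes for $n=2$, and conclude as in Proposition \ref{aut}.
\end{proof}

\section{The comparison}

\begin{thm}\label{main}
Let $F$ be a finite extension of $\QQ_2$, let $n\ge1$, and let $\Xi$ be any $S_n$-orbit of smooth characters $T\rightarrow k^\times$. There are isomorphisms of graded algebras
$$\Ext^*_{\GL_n(F)}\Bigl(\bigoplus_{\chi\in\Xi}\pi_\chi,\bigoplus_{\chi\in\Xi}\pi_\chi\Bigr)\cong\RR\cong\Ext^*_{\XX}\Bigl(\bigoplus_{\chi\in\Xi}\EE_\chi,\bigoplus_{\chi\in\Xi}\EE_\chi\Bigr),$$
which extend the identity of $\HH$. In particular, there are isomorphisms
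$$\Ext^i_G(\pi_\chi,\pi_{\chi'})\cong\Ext^i_\XX(\EE_\chi,\EE_{\chi'})$$
for all $\chi,\chi'\in\Xi$ and all $i\in\ZZ$, which are compatible with Yoneda products.
\end{thm}
\begin{proof}
We apply Proposition \ref{recognize} twice. For $E^{\aut}$, its hypotheses follow from \eqref{heyer}, Lemma \ref{smith} and Proposition \ref{aut}. For $E^{\Gal}$, they follow from Proposition \ref{bound}, Lemma \ref{injective} and Proposition \ref{gal}.
\end{proof}

\begin{cor}
For all $\chi,\chi'\in\Xi$, the $H^*(T,k)$-module $\Ext^*_G(\pi_\chi,\pi_{\chi'})$ is free, and
$$\sum_i\dim\Ext^i_G(\pi_\chi,\pi_{\chi'})\,t^i=\frac{(1+t)^{n(d+2)}}{(1-t^2)^n}\sum_{w:\,w\chi=\chi'}t^{d\ell(w)}.$$
The centre of the algebra in Theorem \ref{main} is isomorphic to $H^*(T,k)^{W_\chi}$, where $W_\chi$ is the stabilizer of $\chi$ in $S_n$.
\end{cor}
\begin{proof}
The first assertion follows from the basis in Proposition \ref{recognize}. The centre of $\RR[\Delta^{-1}]=\HH[\Delta^{-1}]\rtimes S_n$ is $\HH[\Delta^{-1}]^{S_n}$, and the same basis shows that $\RR\cap\HH[\Delta^{-1}]=\HH$. So the centre of $\RR$ is $\HH^{S_n}\cong H^{W_\chi}$.
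\end{proof}

\begin{remar}
Let $F=\QQ_2$, $n=2$ and $\chi_1\neq\chi_2$. By \cite{pas}, the versal ring is $R^{\mathrm{ps}}[[x,y]]/(xy-c)$, where $R^{\mathrm{ps}}$ is the pseudo-deformation ring and $c=z^2+2z$ for a suitable coordinate $z$. The two Eisenstein sheaves are line bundles on the $x$-axis and on the $y$-axis over the closed point of $\Spec R^{\mathrm{ps}}$. The relation $\Phi_1^2=u_1+u_2$ says that the product of the two non-split extensions between the principal series is not nilpotent. On the Galois side this reflects the singularity $xy=z^2$ of the special fibre.
\end{remar}

\end{document}
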